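\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\cc}{\mathfrak{c}}

\title{Quadratic Indecomposables over Biquadratic and Abelian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a condition on conductors under which all indecomposable integers of a real quadratic field remain indecomposable in a real abelian field of arbitrary degree. For example, the indecomposables of a quadratic field of prime discriminant decompose in no real abelian field. Furthermore, every real multiquadratic field of degree $2^n$ has $n$ quadratic subfields whose indecomposables remain indecomposable, and the number $n$ is optimal. In composita with a fixed multiquadratic field, our condition is also necessary for almost all quadratic fields. Over biquadratic fields, we determine exactly which indecomposables from the three quadratic subfields decompose.
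\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent every positive integer. Universal quadratic forms are much harder to find over other totally real fields. Siegel \cite{Si} proved that sums of squares can be universal only over $\Q$ and $\Q(\sqrt5)$. Blomer and Kala \cite{BK} found real quadratic fields over which universal forms need arbitrarily many variables, and Kala and Svoboda \cite{KS} did the same for multiquadratic fields.

Behind these results stand the indecomposables, the totally positive integers that are not sums of two totally positive integers. In a quadratic field $F$ they can be read off from a continued fraction \cite{DS}, while no comparable description is available in higher degree. It is therefore useful to know whether they survive in a totally real field $K\supset F$. Let us say that $F$ is \emph{preserved} in $K$ if every indecomposable of $F$ is indecomposable in $K$.

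For biquadratic $K$, this problem was first considered by \v{C}ech, Lachman, Svoboda, Tinkov\'a and Zemkov\'a \cite[Theorem 1.1]{CL}, who gave sufficient conditions involving partial quotients. Kr\'asensk\'y, Tinkov\'a and Zemkov\'a \cite{KTZ} showed that a decomposition can occur. Man \cite[Theorem 4.3]{Man} then removed the partial quotients. His theorem says that the quadratic subfields $\Q(\sqrt p)$, $\Q(\sqrt q)$, $\Q(\sqrt r)$ of $K$ are preserved with one possible exception, which belongs to the largest of those squarefree numbers $p,q,r$ that are congruent modulo $4$ to another one of them. This leaves open both the exceptional subfield and the fields $K$ which are not biquadratic.

We will treat all real abelian fields. For a positive integer $f$, let $w(f)$ be the product of the prime powers $\ell^e\,\|\,f$ with $e\ge2$. If $D$ is the discriminant of a quadratic field, then $w(D)\in\{1,4,8\}$.

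\begin{theorem}\label{main}
Let $K$ be a real abelian number field, and let $F\subset K$ be a quadratic field of discriminant $D$. Then $F$ is preserved in $K$ in each of the following cases.
\begin{enumerate}[(a)]
\item $D$ is odd, and $F$ is not contained in the compositum of those subfields of $K$ whose conductor is squarefree and smaller than $D$.
\item $D$ is even, and no subfield of $K$ has conductor $f<D$ with $w(f)=w(D)$.
\end{enumerate}
\end{theorem}

For biquadratic $K$ this is precisely Man's theorem, with a different proof. In general it has the following consequences.

\begin{corollary}\label{prime}
Let $F$ be a real quadratic field of discriminant $D$. If $D\in\{8,12\}$, or if $D=\ell$ or $D=3\ell$ for a prime $\ell$, then $F$ is preserved in every real abelian field containing it. Conversely, if $F$ has this property and contains a unit of norm $-1$, then $D$ is $8$ or a prime.
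\end{corollary}

\begin{corollary}\label{multi}
Every real multiquadratic field of degree $2^n$ is generated by the quadratic subfields that are preserved in it. In particular, there are at least $n$ of them. For every $n$, there are infinitely many such fields with exactly $n$ preserved quadratic subfields.
\end{corollary}

The conditions of Theorem \ref{main} are not necessary for every pair $F\subset K$, since some quadratic fields have no indecomposables other than units. In the multiquadratic case, however, they are almost always necessary in the following sense. By \emph{almost all} fields $\Q(\sqrt m)$ we mean all except those with $m$ in a set of natural density zero.

\begin{theorem}\label{converse}
Fix a real quadratic or multiquadratic field $E$. For almost all real quadratic fields $F$, the field $F$ is preserved in $K=EF$ if and only if (a) or (b) of Theorem \ref{main} holds.
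\end{theorem}

Finally, for biquadratic $K$ we answer the question for each single element. Theorem \ref{criterion} gives a necessary and sufficient condition, consisting of two inequalities between semiconvergents, for an indecomposable from any quadratic subfield to decompose in $K$. We do not have such an elementwise criterion in higher degree.

Section 2 fixes the notation and recalls what we need about continued fractions and Gauss sums. Theorem \ref{main} is proved in Section 3. Section 4 constructs decompositions in composita with an arbitrary totally real field, which yields Theorem \ref{converse} and completes the proofs of the corollaries. The criterion for biquadratic fields is the subject of Section 5, and Section 6 contains examples.

\section{Preliminaries}

We regard number fields as subfields of $\mathbb C$. For a totally real field $K$, we write $\alpha\succ\beta$ if all conjugates of $\alpha-\beta$ are positive, and we put $\OO_K^+=\{\alpha\in\OO_K;\ \alpha\succ0\}$. Thus $\alpha\in\OO_K^+$ \emph{decomposes} in $K$ if and only if $0\prec\beta\prec\alpha$ for some $\beta\in\OO_K$.

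Throughout, $F=\Q(\sqrt m)$ is a real quadratic field with $m>1$ squarefree, discriminant $D$, conjugation $\alpha\mapsto\ov\alpha$ and norm $\Nm$. We have $\OO_F=\Z[\omega]$, where $\omega=\frac{1+\sqrt m}2$ if $m\equiv1\pmod 4$ and $\omega=\sqrt m$ otherwise. In both cases $\omega-\ov\omega=\sqrt D$.

Let $x_i/y_i$ be the convergents of $-\ov\omega=[u_0,u_1,\dots]$, with $(x_{-1},y_{-1})=(1,0)$. Put $\alpha_i=x_i+y_i\omega$ and $\alpha_{i,l}=\alpha_i+l\alpha_{i+1}$. By \cite{DS}, the indecomposables of $F$ are the elements $\alpha_{i,l}$ with $i\geq-1$ odd and $0\le l\le u_{i+2}$, together with their conjugates. For these indices, $0<\ov{\alpha_{i,l}}\le1$.

Now let $K\supset F$ be real abelian. Choose $N$ divisible by $8$ with $K\subset\Q(\zeta_N)$. Put $U=(\Z/N\Z)^\times$, and let $\sigma_a(\zeta_N)=\zeta_N^a$ for $a\in U$. A character $\chi$ of $U$ has a conductor $f_\chi$. We call $\chi$ a \emph{character of $K$} if it is trivial on the subgroup fixing $K$; its kernel then fixes a subfield of $K$ of conductor $f_\chi$. The character $\psi$ given by $\sigma_a(\sqrt D)=\psi(a)\sqrt D$ has conductor $D$.

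For a function $g\colon U\to\mathbb C$ and for $\xi\in\Q(\zeta_N)$, put
\[
\widehat g(\chi)=\frac1{|U|}\sum_{a\in U}\chi(a)^{-1}g(a),\qquad
\xi_\chi=\frac1{|U|}\sum_{a\in U}\chi(a)^{-1}\sigma_a(\xi).
\]
Parseval's identity reads $\frac1{|U|}\sum_a|g(a)|^2=\sum_\chi|\widehat g(\chi)|^2$. We have $(\sigma_b\xi)_\chi=\chi(b)\xi_\chi$. Hence, if $\xi\in K$ and $\xi_\chi\ne0$, then $\chi$ is a character of $K$.

The Gauss sum of a character modulo $d$ of conductor $f$ has absolute value $\sqrt f$ if $d/f$ is squarefree and coprime to $f$, and it vanishes otherwise \cite[Theorems 9.7 and 9.10]{MV}. The condition on $d/f$ is equivalent to $w(f)=w(d)$. So for a root of unity $\rho$ of order $d\mid N$, we have
\begin{equation}\label{gauss}
|\rho_\chi|=\begin{cases}\sqrt{f_\chi}/\varphi(d)&\text{if } f_\chi\mid d\text{ and }w(f_\chi)=w(d),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{Indecomposable elements over abelian fields}

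For $\nu\in\OO_F$, consider the linear form
\[
\lambda_\nu\colon\OO_F\to\Z,\qquad \lambda_\nu(\alpha)=\frac{\nu\ov\alpha-\ov\nu\alpha}{\sqrt D}.
\]
It is the determinant of the pair $\alpha,\nu$ in the basis $1,\omega$. If $\nu>0>\ov\nu$, then $\lambda_\nu$ is positive on $\OO_F^+$. The following lemma is known, see \cite[Section 3]{KT}; we include its short proof.

\begin{lemma}\label{form}
An element $\alpha\in\OO_F^+$ is indecomposable in $F$ if and only if $\lambda_\nu(\alpha)=1$ for some $\nu\in\OO_F$ with $\nu>0>\ov\nu$. For $\alpha=\alpha_{i,l}$, one can take $\nu=\alpha_{i+1}$.
\end{lemma}

\begin{proof}
The condition is sufficient, since $\lambda_\nu\ge2$ on decomposable elements. Conversely, an indecomposable $\alpha$ is not divisible by a rational integer greater than $1$, so $\lambda_\mu(\alpha)=1$ for some $\mu\in\OO_F$. Then $\ov\mu/\ov\alpha<\mu/\alpha$, and both numbers are irrational. If they had the same integer part $k$, we would get $0\prec\mu-k\alpha\prec\alpha$. Hence some integer $k$ lies between them, and we take $\nu=\mu-k\alpha$. The last claim holds because $\alpha_{i,l},\alpha_{i+1}$ is a basis of $\OO_F$ and $\alpha_{i+1}>0>\ov{\alpha_{i+1}}$.
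\end{proof}

The next lemma turns a decomposition of any indecomposable into a condition in which the indecomposable no longer appears.

\begin{lemma}\label{unit}
Let $K\supset F$ be totally real, and let $\sigma$ be an automorphism of $K$ that is nontrivial on $F$. If $F$ is not preserved in $K$, then there is $\xi\in\OO_K$ such that
\[
0\prec\frac{\xi-\sigma(\xi)}{\sqrt D}\prec1.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be indecomposable in $F$, and let $0\prec\beta\prec\alpha$ with $\beta\in\OO_K$. Take $\nu$ from Lemma \ref{form}, and put $\xi=-\ov\nu\beta$ and $\kappa=-\ov\nu\alpha/\sqrt D$. Then $\kappa$ and $\ov\kappa=\nu\ov\alpha/\sqrt D$ are totally positive, $\kappa+\ov\kappa=\lambda_\nu(\alpha)=1$, and
\[
\frac{\xi-\sigma(\xi)}{\sqrt D}=\kappa\cdot\frac\beta\alpha+\ov\kappa\cdot\sigma\Big(\frac\beta\alpha\Big).
\]
In every embedding, this is a convex combination of two numbers from the interval $(0,1)$.
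\end{proof}

In the rest of this section, $K$ is real abelian, and we use the notation of Section 2. Put
\[
M=w(D)\prod_{\substack{\ell\mid N\\ \ell\text{ odd prime}}}\ell,
\]
so that $D\mid M\mid N$. Grouping characters according to $w(f_\chi)$ is an idea of Leopoldt \cite{Le}. The next lemma is the part of his description of abelian integers that we need.

\begin{lemma}\label{leopoldt}
For every $\xi\in\Z[\zeta_N]$, there is a function $z\colon U\to\Z$ such that $z(a)$ depends only on $a$ modulo $M$, and
\[
|\xi_\chi|=\sqrt{f_\chi}\,|\widehat z(\chi)|\qquad\text{whenever } w(f_\chi)=w(D).
\]
\end{lemma}

\begin{proof}
Write $\xi$ as a $\Z$-linear combination of $N$th roots of unity. Replacing some of them by their negatives, we may assume that none has order congruent to $2$ modulo $4$. Suppose that such a root $\rho$ has order $d$ with $w(d)=w(D)$. Then $d\mid M$, and $M/d$ is squarefree and coprime to $d$. The primitive $(M/d)$th roots of unity add up to $\pm1$. Multiplying $\rho$ by their sum, we express $\pm\rho$ as a sum of primitive $M$th roots of unity. Therefore,
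\[
\xi=\sum_{b\in(\Z/M\Z)^\times}z(b)\zeta_M^b+\xi',
\]
where $z(b)\in\Z$ and $\xi'$ is a combination of roots of unity of orders $d$ with $w(d)\neq w(D)$.

If $w(f_\chi)=w(D)$, then $f_\chi\mid M$, because a conductor is never congruent to $2$ modulo $4$. By \eqref{gauss}, we get $\xi'_\chi=0$ and
\[
|\xi_\chi|=\Big|\sum_b z(b)\chi(b)\Big|\frac{\sqrt{f_\chi}}{\varphi(M)}=\sqrt{f_\chi}\,|\widehat z(\chi)|,
\]
where the last step uses that $z$ is real.
\end{proof}

We now compare the mean and the mean square of the conjugates of the element from Lemma \ref{unit}. Mean squares of conjugates are a classical tool for cyclotomic integers, see \cite{Ca}.

\begin{proposition}\label{key}
Suppose that there is $h\in U$ with $\psi(h)=-1$ such that every character $\chi$ with $f_\chi\mid M$ and $\chi(h)\ne1$ has the following two properties:
\begin{itemize}
\item $w(f_\chi)=w(D)$;
\item if $\chi$ is a character of $K$, then $f_\chi\ge D$.
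\end{itemize}
Then $F$ is preserved in $K$.
\end{proposition}

\begin{proof}
Assume the contrary. By Lemma \ref{unit}, there is $\xi\in\OO_K$ such that $\gamma=\xi-\sigma_h(\xi)$ and $x=\gamma/\sqrt D$ satisfy $0\prec x\prec1$. Take $z$ from Lemma \ref{leopoldt}, and put $g(a)=z(a)-z(ah)$. Then
\[
\gamma_\chi=(1-\chi(h))\,\xi_\chi,\qquad \widehat g(\chi)=(1-\chi(h))\,\widehat z(\chi).
\]
In particular, $|\gamma_\psi|=\sqrt D\,|\widehat g(\psi)|$.

We claim that $|\gamma_\chi|\ge\sqrt D\,|\widehat g(\chi)|$ for every $\chi$. Indeed, if $\widehat g(\chi)\ne0$, then $f_\chi\mid M$ and $\chi(h)\ne1$. The first property gives $|\gamma_\chi|=\sqrt{f_\chi}\,|\widehat g(\chi)|\neq0$. So $\chi$ is a character of $K$, and the second property gives $f_\chi\ge D$.

Using the claim, Parseval's identity and $x^2\prec x$, we obtain
\begin{align*}
\frac1{|U|}\sum_a g(a)^2&\le\frac1D\sum_\chi|\gamma_\chi|^2=\frac1{|U|}\sum_a\sigma_a(x)^2\\
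&<\frac1{|U|}\sum_a\sigma_a(x)=\frac{\gamma_\psi}{\sqrt D}=|\widehat g(\psi)|\le\frac1{|U|}\sum_a|g(a)|.
\end{align*}
This is impossible, because the values of $g$ are integers.
\end{proof}

It remains to choose $h$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $L$ be the compositum in the statement. Since $F\not\subset L$, some $\sigma_h$ is trivial on $L$ and nontrivial on $F$. The first property in Proposition \ref{key} holds because $M$ is squarefree. A character $\chi$ of $K$ with $f_\chi\mid M$ and $f_\chi<D$ is a character of $L$, so $\chi(h)=1$. This gives the second property.

(b) Here $4\mid M$, and we choose $h\in U$ with $h\equiv1+M/2\pmod M$. Its class generates the kernel of $(\Z/M\Z)^\times\to(\Z/\frac M2\Z)^\times$. So for $f_\chi\mid M$, we have $\chi(h)\ne1$ if and only if $f_\chi\nmid\frac M2$, that is, if and only if $w(f_\chi)=w(D)$. This gives $\psi(h)=-1$ and the first property. The second one follows from the assumption (b).
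\end{proof}

\begin{remark}\label{quadratic}
The conductor of a multiquadratic field is the least common multiple of the discriminants of its quadratic subfields. Hence, for multiquadratic $K$, it suffices to consider quadratic subfields in (a) and (b). In particular, (b) then says that $m\equiv2,3\pmod4$ and that $m$ is the least squarefree positive integer in its class modulo $4$ whose square root lies in $K$.
\end{remark}

\section{Decompositions in composite fields}

In this section we show that Lemma \ref{unit} can usually be reversed. Fix a totally real field $E$ of discriminant $\Delta$, not necessarily abelian. For $F\not\subset E$, put $K=EF$, let $\sigma$ generate $\mathrm{Gal}(K/E)$, and define
\[
\cc_F=\Big\{\frac{\xi-\sigma(\xi)}{\sqrt D};\ \xi\in\OO_K\Big\}\subset E.
\]
This is an $\OO_E$-module, and it contains $1$ (take $\xi=\omega$). By \cite[Chapter 2, Theorem 12]{Mar},
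\begin{equation}\label{index}
\OO_K\subset\Delta^{-1}(\OO_E+\OO_E\,\omega),
\end{equation}
and so $\cc_F\subset\Delta^{-1}\OO_E$.

\begin{proposition}\label{exact}
There is a constant $C\geq1$, depending only on $E$, with the following property. Suppose that $F\not\subset E$ and that some $\nu\in\OO_F$ satisfies
\begin{equation}\label{small}
-\sqrt D/C<\Nm(\nu)<0,\qquad\gcd(\Nm(\nu),\Delta)=1.
\end{equation}
Then $F$ is preserved in $EF$ if and only if there is no $x\in\cc_F$ with $0\prec x\prec1$.
\end{proposition}

\begin{proof}
Fix a set $Y$ of representatives of $\Delta^{-1}\OO_E/\OO_E$. Only finitely many $x\in\Delta^{-1}\OO_E$ satisfy $0\prec x\prec1$. Hence there is an integer $k\geq1$ such that
\begin{equation}\label{k}
|\tau(y)|<k\min\{\tau(x),1-\tau(x)\}
\end{equation}
for all these $x$, all $y\in Y$ and all embeddings $\tau$ of $E$. Put $C=2k+1$.

One implication is Lemma \ref{unit}. For the other, let $x\in\cc_F$ satisfy $0\prec x\prec1$, and let $\xi\in\OO_K$ be a corresponding element. We may assume that $\nu>0>\ov\nu$ and that $\nu$ is not divisible by a rational integer greater than $1$. Put $n=-\Nm(\nu)$, and choose $\alpha\in\OO_F$ with $\lambda_\nu(\alpha)=1$. Then
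\[
\frac\alpha\nu+\frac{\ov\alpha}{|\ov\nu|}=\frac{\sqrt D}n>2k+1.
\]
After adding a multiple of $\nu$ to $\alpha$, we have $k<\alpha/\nu<k+1$, and so $\ov\alpha/|\ov\nu|>k$. Thus $\alpha$ is totally positive, it is indecomposable in $F$ by Lemma \ref{form}, and both conjugates of $\nu/\alpha$ have absolute value less than $1/k$.

The equality $\lambda_\nu(\alpha)=1$ means that $-\ov\nu\alpha\in\omega+\Z$. By \eqref{index}, we can therefore write $\xi=-\ov\nu\alpha x+y_0$ with $y_0\in\Delta^{-1}\OO_E$. Take $n'\in\Z$ with $nn'\equiv1\pmod\Delta$, and let $y\in Y$ represent $n'y_0$. The element
\[
\beta=\alpha x+\nu y
\]
differs from $n'\nu\xi=nn'\alpha x+n'\nu y_0$ by an element of $\alpha\OO_E+\nu\OO_E$, so $\beta\in\OO_K$. By \eqref{k}, we have $0\prec x+y\nu/\alpha\prec1$. This says that $0\prec\beta\prec\alpha$.
\end{proof}

Almost all real quadratic fields have a large partial quotient $u_i$ with $i$ odd \cite{KYZ}. We need a variant of this fact with a congruence condition.

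\begin{lemma}\label{density}
For fixed $C\ge1$ and $\Delta\geq1$, almost all real quadratic fields contain an integer $\nu$ satisfying \eqref{small}.
\end{lemma}

\begin{proof}
Let $G$ be the union of the intervals $\big(\frac uv,\frac uv+\frac1{Cv^2}\big)$ over all integers $u,v$ with $v>0$ and $(u,v)\equiv(1,0)\pmod\Delta$. This set is open and invariant under integer translations. If $-\ov\omega$ lies in one of these intervals, then $\nu=u+v\omega$ satisfies $\nu\equiv1\pmod\Delta$, $-\frac1{Cv}<\ov\nu<0$ and $0<\nu=\ov\nu+v\sqrt D<v\sqrt D$. So \eqref{small} holds.

We show that $\R\setminus G$ has measure zero. An irrational number lies between each of its convergents and the mediant of this convergent with the preceding one. Hence it lies in arbitrarily short intervals $I=(\frac ab,\frac cd)$ with $b,d>0$, $bc-ad=1$ and $\frac12\le\frac bd\le2$. There are $s,t\in\{1,\dots,\Delta\}$ such that $(u,v)=s(a,b)+t(c,d)\equiv(1,0)\pmod\Delta$. Then $\frac uv\in I$ and $\frac cd-\frac uv=\frac s{dv}\ge\frac1{v^2}$. Thus $I\cap G$ contains an interval of length
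\[
\frac1{Cv^2}\ge\frac1{C\Delta^2(b+d)^2}\ge\frac1{5C\Delta^2bd}=\frac{|I|}{5C\Delta^2}.
\]
So no irrational number is a density point of $\R\setminus G$, and Lebesgue's density theorem applies.

The sequences $\sqrt m$ and $\frac{\sqrt m-1}2$, where $m=1,2,\dots$, are uniformly distributed modulo $1$. Hence each of them lies in the closed null set $\R\setminus G$ only for $m$ in a set of density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $F\not\subset E$ and that neither (a) nor (b) holds. By Theorem \ref{main}, Proposition \ref{exact} and Lemma \ref{density}, it is enough to find $x\in\cc_F$ with $0\prec x\prec1$. We use Remark \ref{quadratic}.

Let $D=m$ be odd. Then $F$ lies in a compositum of quadratic subfields of $K$ with smaller odd discriminants. One of them, say $\Q(\sqrt{m'})$ with discriminant $m'<m$, is not contained in $E$. Taking $\xi=\frac{1+\sqrt{m'}}2$, we get $\sqrt{m'/m}\in\cc_F$. Put $b=m/\gcd(m,m')$ and $p=mm'/\gcd(m,m')^2$. Then $b$ is odd, $p\equiv1\pmod4$, and $\sqrt p=b\sqrt{m'/m}\in E$. Hence
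\[
x=\frac{1+\sqrt{m'/m}}2=\frac{1+\sqrt p}2-\frac{b-1}2\sqrt{m'/m}
\]
belongs to $\cc_F$, and $0\prec x\prec1$.

Let $D=4m$. Then $\sqrt{m'}\in K$ for a squarefree $m'<m$ with $m'\equiv m\pmod4$. The number $\xi=\frac{\sqrt m+\sqrt{m'}}2$ is an algebraic integer. It yields $x=\frac12$ if $\sqrt{m'}\in E$, and $x=\frac12\big(1+\sqrt{m'/m}\big)$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
If $D\in\{8,12\}$, then (b) always holds, as no real field has conductor $4$. If $D=\ell$, then $\ell$ is unramified in the compositum $L$ from (a). If $D=3\ell$, then $\ell\equiv3\pmod4$. A squarefree conductor is odd, so if it is smaller than $3\ell$, it is either prime to $\ell$ or equal to $\ell$. A real field of conductor $\ell$ lies in $\Q(\zeta_\ell+\zeta_\ell^{-1})$. Thus the ramification index of $\ell$ in $L$ divides the odd number $\frac{\ell-1}2$. In both cases $F\not\subset L$, and (a) holds.

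For the converse, let $\varepsilon>0$ be a unit of norm $-1$, and assume that $D$ is neither $8$ nor a prime. Let $\ell$ be the least odd prime factor of $D$. Since $-1$ is a norm, $\ell\equiv1\pmod4$. If $D$ is even, put $\alpha=\varepsilon\sqrt m$. If $D$ is odd, then $\ell<\sqrt D$, and we put $\alpha=\varepsilon\frac{\ell+\sqrt D}2$. In both cases $\alpha\succ0$ and $\lambda_\varepsilon(\alpha)=1$, so $\alpha$ is indecomposable in $F$. Moreover, $\alpha/\sqrt\ell$ is an algebraic integer. Therefore,
\[
\alpha=\frac\alpha{\sqrt\ell}\cdot\frac{\sqrt\ell+1}2+\frac\alpha{\sqrt\ell}\cdot\frac{\sqrt\ell-1}2
\]
is a decomposition in $F(\sqrt\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
Order the quadratic subfields of odd discriminant by their discriminants, and keep those not contained in the compositum of the earlier ones. Add $\Q(\sqrt m)$ for the least squarefree $m\equiv2\pmod4$ with $\sqrt m\in K$, if there is one, and do the same for $m\equiv3\pmod4$. All these fields are preserved by Theorem \ref{main} and Remark \ref{quadratic}. They generate $K$: if $m,m'$ are both $3$ modulo $4$, then the squarefree part of $mm'$ is $1$ modulo $4$, and if they are both even, then it is odd.

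We construct the extremal fields by induction, with odd discriminants. The case $n=1$ is trivial. Let $E$ have degree $2^{n-1}$, odd discriminant $\Delta$ and exactly $n-1$ preserved quadratic subfields. The squarefree integers $m>1$ with $m\equiv1\pmod4$ and $\gcd(m,\Delta)=1$ have positive density. The quadratic subfields of $K=E(\sqrt m)$ are those of $E$, the field $\Q(\sqrt m)$, and the fields $\Q(\sqrt{dm})$, where $d$ is the discriminant of a quadratic subfield of $E$. Condition (a) fails for $\Q(\sqrt{dm})\subset\Q(\sqrt d,\sqrt m)$. So by Theorem \ref{converse}, for $m$ outside a set of density zero, none of the fields $\Q(\sqrt{dm})$ is preserved in $K$. A subfield that is not preserved in $E$ is not preserved in $K$ either. Hence at most $n$ quadratic subfields are preserved in $K$.
\end{proof}

\section{A criterion over biquadratic fields}

Let $K=\Q(\sqrt p,\sqrt q)$ with squarefree $1<p<q$, and let $F=\Q(\sqrt r)$, where $r=pq/\gcd(p,q)^2$. We make no assumption on the size of $r$, so $F$ can be any of the three quadratic subfields. We extend the conjugation of $F$ to $K$ by $\ov{\sqrt p}=\sqrt p$ and $\ov{\sqrt q}=-\sqrt q$.

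Put $\Lambda=\OO_K\cap(\Q\sqrt p+\Q\sqrt q)$. The integral bases in \cite[Theorem 2]{Wi} show that
\[
\Lambda=\Z\sqrt p+\Z\eta,\qquad\text{where }\ \eta=\begin{cases}\frac{\sqrt p+\sqrt q}2&\text{if }p\equiv q\pmod4,\\ \sqrt q&\text{otherwise.}\end{cases}
\]
Let $s_k/t_k$ be the convergents of the positive number $\theta=-\ov\eta/\sqrt p=[v_0,v_1,\dots]$, starting from $(s_{-2},t_{-2})=(0,1)$ and $(s_{-1},t_{-1})=(1,0)$. Put $\delta_k=s_k\sqrt p+t_k\eta$. Then $\delta_k>0$, while the numbers $\ov{\delta_k}=\sqrt p\,(s_k-t_k\theta)$ alternate in sign. The \emph{semiconvergents} of $\theta$ form the set
\[
S=\{\delta_k+n\delta_{k+1};\ k\ge-2,\ 0\le n\le v_{k+2}\},
\]
which has only finitely many elements below any given bound.

Call a nonzero $\delta\in\Lambda$ \emph{minimal} if it is not of the form $\delta'+\delta''$ with $\delta',\delta''\in\Lambda$, $\delta'/\delta\succ0$ and $\delta''/\delta\succ0$. The following lemma adapts the description from \cite{DS} to $\Lambda$.

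\begin{lemma}\label{minimal}
\begin{enumerate}[(a)]
\item Every element of $S$ is minimal.
\item If $\delta>0$ is minimal and $|\ov\delta|<1$, then $\delta\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $\delta=\delta_k+n\delta_{k+1}$ and $\delta_{k+1}$ form a basis of $\Lambda$. Since $\ov\delta$ lies between $\ov{\delta_k}$ and $\ov{\delta_{k+2}}$, the two conjugates of $\delta_{k+1}/\delta\in F$ have opposite signs. So if $a,b\in\Z$ and $(a\delta+b\delta_{k+1})/\delta\succ0$, then $a\ge1$. Two such elements cannot add up to $\delta$.

(b) Write $\delta=s\sqrt p+t\eta$. The norm $(\delta\ov\delta)^2$ is a positive integer, so $\delta>1>|\ov\delta|$, which gives $t>0$. Also $s=t\theta+\ov\delta/\sqrt p>-1$, so $s\ge0$. The fractions $\frac{s_k+ns_{k+1}}{t_k+nt_{k+1}}$ increase from $\frac01$ to $\theta$ for even $k$, and they decrease from $\frac10$ to $\theta$ for odd $k$. Thus $s/t$ lies weakly between two consecutive fractions on the same side of $\theta$. The corresponding elements $\delta',\delta''\in S$ form a basis of $\Lambda$, so $\delta$ is their combination with nonnegative integer coefficients. As $\delta'/\delta\succ0$ and $\delta''/\delta\succ0$, minimality forces $\delta\in\{\delta',\delta''\}$.
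\end{proof}

Conjugation does not affect decomposability, so the following theorem covers all indecomposables of $F$.

\begin{theorem}\label{criterion}
Let $\alpha=\alpha_{i,l}$ be an indecomposable of $F$, and put $\nu=\alpha_{i+1}$. For $j\in\{0,1\}$, let $\delta^{(j)}$ be the largest $\delta\in S$, if there is any, such that
\[
\delta<\alpha-j\nu\qquad\text{and}\qquad\delta\equiv\alpha+j\nu\pmod{2\OO_K}.
\]
Then $\alpha$ decomposes in $K$ if and only if, for $j=0$ or $j=1$, the element $\delta^{(j)}$ exists and
\[
\big|\ov{\delta^{(j)}}\big|<\ov\alpha+j\ov\nu.
\]
In that case, $\alpha=\frac12\big(\alpha+j\nu+\delta^{(j)}\big)+\frac12\big(\alpha-j\nu-\delta^{(j)}\big)$ is a decomposition.
\end{theorem}

\begin{proof}
Call $\delta\in\Lambda$ \emph{$j$-suitable} if
\[
\delta\equiv\alpha+j\nu\pmod{2\OO_K},\qquad|\delta|<\alpha-j\nu,\qquad|\ov\delta|<\ov\alpha+j\ov\nu.
\]
For such $\delta$, the two numbers $\frac12(\alpha\pm(j\nu+\delta))$ lie in $\OO_K$. Their conjugates have the form $\frac12(\alpha\pm j\nu\pm\delta)$ or $\frac12(\ov\alpha\pm j\ov\nu\pm\ov\delta)$, and these are positive because $\nu>0>\ov\nu$. This proves sufficiency. It also shows that $0$ is not $j$-suitable, since $\alpha$ is indecomposable in $F$.

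Conversely, let $0\prec\beta\prec\alpha$ with $\beta\in\OO_K$. Write $2\beta=\gamma+\delta$, where $\gamma=\mathrm{Tr}_{K/F}(\beta)$ and $\delta\in\Lambda$. Both $\gamma$ and $2\alpha-\gamma$ lie in $\OO_F^+$, and $\lambda_\nu(2\alpha)=2$. Hence $\lambda_\nu(\gamma)=1$, that is, $\gamma=\alpha+J\nu$ with $J\in\Z$. The total positivity of $\beta$ and $\alpha-\beta$ gives $|\delta|<\alpha-|J|\nu$ and $|\ov\delta|<\ov\alpha+|J|\ov\nu$. So $\pm\delta$ are $j$-suitable for the $j\in\{0,1\}$ with $j\equiv J\pmod2$.

Now let $\delta$ be the least positive one among the finitely many $j$-suitable elements. It is minimal: if $\delta=\delta'+\delta''$ as in the definition, then $\delta'-\delta''$ would be $j$-suitable with a smaller absolute value. Since $|\ov\delta|<\ov\alpha\le1$, Lemma \ref{minimal}(b) gives $\delta\in S$. Thus $\delta^{(j)}$ exists, and $\delta^{(j)}\ge\delta$.

If $\delta^{(j)}$ were not $j$-suitable, we would have $\delta^{(j)}>\delta$ and $|\ov{\delta^{(j)}}|>|\ov\delta|$. The two elements $\frac12(\delta^{(j)}\pm\delta)\in\Lambda$ would then show that $\delta^{(j)}$ is not minimal, contrary to Lemma \ref{minimal}(a).
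\end{proof}

\section{Examples}

\subsection{The field $\Q(\sqrt2,\sqrt5)$}
The subfield not covered by Theorem \ref{main} is $F=\Q(\sqrt{10})$. Up to totally positive units, its indecomposables are $1$ and $\alpha=1+l\nu$ with $1\le l\le5$, where $\nu=3+\sqrt{10}$. We have $\theta=\sqrt{5/2}=[1,\ov{1,1,2}]$, and the elements $s\sqrt2+t\sqrt5$ of $S$ below $50$ are given by
\[
(s,t)=(1,0),\ (0,1),\ (1,1),\ (2,1),\ (3,2),\ (5,3),\ (8,5),\ (11,7).
\]
Such an element is congruent to $1+l\nu$ modulo $2\OO_K$ if and only if $(s,t)\equiv(l,l+1)\pmod2$. Rounding to two decimal places, we get the following values.
\[
\begin{array}{c|c|c|c|c}
l&\alpha&\delta^{(0)}&|\ov{\delta^{(0)}}|&\ov\alpha\\ \hline
1&4+\sqrt{10}&\sqrt2&1.41&0.84\\
2&7+2\sqrt{10}&2\sqrt2+\sqrt5&0.59&0.68\\
3&10+3\sqrt{10}&3\sqrt2+2\sqrt5&0.23&0.51\\
4&13+4\sqrt{10}&8\sqrt2+5\sqrt5&0.13&0.35\\
5&16+5\sqrt{10}&3\sqrt2+2\sqrt5&0.23&0.19
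\end{array}
\]
For $l=1$, the element $\delta^{(1)}$ does not exist. For $l=5$, it equals $8\sqrt2+5\sqrt5$, whereas $\ov\alpha+\ov\nu<0.03$. By Theorem \ref{criterion}, $\alpha$ decomposes exactly for $l=2,3,4$. The decomposition for $l=2$ is the one found in \cite[Example 4.6]{KTZ}.

\subsection{The field $\Q(\sqrt3,\sqrt5)$}
For $F=\Q(\sqrt{15})$, condition (b) fails because of the subfield $\Q(\sqrt3)$. However, $\sqrt{15}=[3,\ov{1,6}]$, so the indecomposables of $F$ are the powers of the unit $4+\sqrt{15}$. A totally positive unit never decomposes, since a summand would have norm less than $1$. Thus $F$ is preserved, and ``almost all'' cannot be replaced by ``all'' in Theorem \ref{converse}.

\subsection{A nonabelian extension of $\Q(\sqrt\ell)$}
Let $\ell\ge29$ be a prime with $\ell\equiv1\pmod4$. The field $F=\Q(\sqrt\ell)$ has a unit $\varepsilon>0$ of norm $-1$, and $\alpha=\varepsilon\omega$ is an indecomposable of norm $\frac{\ell-1}4$ by Lemma \ref{form}. By Corollary \ref{prime}, it is not a sum of two totally positive cyclotomic integers. On the other hand, $\omega^2\succ4$, so the two roots of $X^2-\alpha X+\varepsilon^2$ are totally real. Their sum $\alpha$ and their product $\varepsilon^2$ are totally positive, and hence so are the roots. Thus $\alpha$ decomposes in a totally real quartic field, and the word ``abelian'' cannot be omitted from Corollary \ref{prime}.

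\end{document}
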